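\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\tr}{tr}
\def\bA{\mathbb{A}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\fC{\mathfrak{C}}
\def\fE{\mathfrak{E}}
\def\bp{\mathfrak{p}}
\def\bv{\mathbf{v}}
\def\ua{\underline{a}}
\def\SL{\mathrm{SL}(2,\bR)}
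\def\SP{\mathrm{SP}^1_{\rm shyp}(\Sigma_N\times\bS^1)}

\title[Zero exponent measures by overwriting]
{Loosely Bernoulli zero exponent measures\\ by overwriting orbit segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of D\'iaz, Gelfert, and Rams on loosely
Bernoulli measures with zero Lyapunov exponent, both for elliptic $\SL$ cocycles
and for step skew products with circle fibers. We concatenate independent orbit
segments and overwrite a small proportion of the result. This exhibits the
measures directly as factors of the product of an irrational rotation and a
Bernoulli shift. The same argument shows that the zero exponent measures
isomorphic to Bernoulli shifts are weak$\ast$ and entropy-dense among all
ergodic zero exponent measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bA=(A_1,\ldots,A_N)\in\SL^N$, $N\ge2$. For a word $u=u_0\ldots u_{k-1}$
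over $\{1,\ldots,N\}$, write $|u|=k$ and $A_u\eqdef A_{u_{k-1}}\cdots A_{u_0}$.
The \emph{top Lyapunov exponent} of an ergodic measure $\nu$ of the shift
$\sigma$ on $\Sigma_N\eqdef\{1,\ldots,N\}^\bZ$ is
\[
	\lambda_1(\bA,\nu)
	\eqdef\lim_{k\to\infty}\frac1k\int\log\lVert A_{\xi_0\ldots\xi_{k-1}}\rVert\,d\nu(\xi).
\]
Measures on the one-sided shift are identified with their natural extensions.
Denote by $\cM_{\rm erg,0}(\bA)$ the set of ergodic measures with exponent zero
and by $h_0(\bA)$ the supremum of their entropies.

For a strongly irreducible and proximal cocycle, this set contains no fully
supported i.i.d.\ measure, by Furstenberg's theorem \cite{Fur}. Nevertheless, it
is often large. Let $\fE_N$ be the open set of \emph{elliptic} cocycles, those
with $\lvert\tr A_u\rvert<2$ for some $u$. Bochi and Rams \cite{BocRam} showed
that $h_0>0$ on an open and dense subset of $\fE_N$. D\'iaz, Gelfert, and Rams
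\cite{DGR23} proved that, on the open and dense subset $\fE_{N,\rm shyp}$ defined
in \cite{DGR19}, many zero exponent measures are loosely Bernoulli. Our purpose
is to give a simple proof of their results. We work with the set
\[
	\fC_N\eqdef\big\{\bA\in\fE_N\colon\text{for each unit vector $\bv$ there is
	a word $u$ with }\lVert A_u\bv\rVert<1\big\}.
\]
The loosely Bernoulli property and the distances $\bar f\le\bar d$ are recalled
in Section~\ref{secLB}. A subset of a set of measures is \emph{weak$\ast$ and
entropy-dense} if every measure of the set is the weak$\ast$ limit of a sequence
in the subset whose entropies converge to its entropy.

\begin{mtheo}\label{thmA}
For every $N\ge2$, the set $\fC_N$ is open and dense in $\fE_N$ and contains
$\fE_{N,\rm shyp}$. Every $\bA\in\fC_N$ has the following properties.
\begin{enumerate}
\item For each $\varepsilon\in(0,h_0(\bA))$ there is an $\bar f$-path-connected
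set $\cN_\varepsilon\subset\cM_{\rm erg,0}(\bA)$ of loosely Bernoulli measures on
which the entropy is $\bar f$-continuous and takes all values in
$[0,h_0(\bA)-\varepsilon]$.
\item The loosely Bernoulli elements of $\cM_{\rm erg,0}(\bA)$, and even those
isomorphic to Bernoulli shifts, are weak$\ast$ and entropy-dense in
$\cM_{\rm erg,0}(\bA)$.
\end{enumerate}
\end{mtheo}

The argument also covers the nonlinear results of \cite{DGR23}. Given $C^1$
diffeomorphisms $f_1,\ldots,f_N$ of $\bS^1=\bR/\bZ$, consider on
$\Sigma_N\times\bS^1$ the map and the \emph{fiber Lyapunov exponent}
\[
	F(\xi,x)\eqdef(\sigma\xi,f_{\xi_0}(x)),\qquad
	\chi(F,\mu)\eqdef\int\log\lvert f_{\xi_0}'(x)\rvert\,d\mu(\xi,x).
\]
Define $\cM_{\rm erg,0}(F)$ and $h_0(F)$ as above, with $\chi$ in place of
$\lambda_1$, and let $\pi$ be the projection to $\Sigma_N$. The class $\SP$ comes
from \cite{DGR17}; the axioms that we need are stated in Section~\ref{secCircle}.

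\begin{mtheo}\label{thmB}
Every $F\in\SP$, $N\ge2$, has the following properties.
\begin{enumerate}
\item For each $\varepsilon>0$ there is a weak$\ast$ path-connected set
$\cM_\varepsilon\subset\cM_{\rm erg,0}(F)$ on which the entropy is weak$\ast$
continuous and takes all values in $[0,h_0(F)-\varepsilon]$. The set
$\pi_\ast\cM_\varepsilon$ is $\bar f$-path-connected and the entropy is
$\bar f$-continuous on it. Both sets consist of loosely Bernoulli measures.
\item The measures $\mu\in\cM_{\rm erg,0}(F)$ such that $\mu$ and $\pi_\ast\mu$
are loosely Bernoulli, and even isomorphic to Bernoulli shifts, are weak$\ast$
and entropy-dense in $\cM_{\rm erg,0}(F)$.
\end{enumerate}
\end{mtheo}

These statements contain the four main theorems of \cite{DGR23}. The assertions
about Bernoulli shifts, and about $\mu$ rather than its projection, come at no
extra cost. So does the $\bar d$-continuity of our paths.

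The proof in \cite{DGR23} first approximates a zero exponent measure by a
hyperbolic one \cite{DGR17}. It then runs the cascade of contracting horseshoes
of \cite{DGR22}, which descends from the periodic orbit method of \cite{GIKN}
(see also \cite{KwiLac}, and \cite{DGRZ} for partially hyperbolic
diffeomorphisms). Each stage inserts tails of variable length. Controlling them
requires suspension spaces and uniform large deviation estimates, and the
ergodicity of the limit needs an argument of its own.

We keep the idea of a cascade of summable corrections, with two changes. First,
we \emph{overwrite} symbols instead of inserting them, within blocks laid out
beforehand by an auxiliary automorphism. All stages are then functions on one
product space, and they converge almost everywhere. The limit is a factor of that
product and inherits its ergodic properties. Second, each stage glues only
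\emph{finitely many} orbit segments at a time, from left to right. Thus no
contraction, horseshoe, or hyperbolic measure is needed.

The ingredients have precedents. Keeping matrix products bounded by successive
corrections is the idea behind \cite[Theorem 3]{BocRam}, and its analogue for
Birkhoff sums is the flip-flop method of \cite{BBD}. Corrections at prescribed
times, with Bernoulli behavior in between, appear in \cite{BDK}. Our gluing
statement is a restricted form of the approximate product property of
\cite{PfiSul}. Building factor maps along Rokhlin towers out of such properties
is familiar from work on universality \cite{QuaSoo,Bur,ChaMey}.

Section~\ref{secLB} collects the classical facts that we use. In
Section~\ref{secGlue} we glue orbit segments, and in Section~\ref{secCascade} we
iterate the gluing. The theorems are deduced in Section~\ref{secProofs}. Except
for the inclusion $\fE_{N,\rm shyp}\subset\fC_N$, Theorem~\ref{thmA} does not
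depend on Section~\ref{secCircle}.

\section{Distances between processes and loosely Bernoulli automorphisms}
\label{secLB}

In this section, we fix notation and recall standard material from
\cite{Fel,ORW,Shi}.

Let $(Z,d)$ be a compact metric space of diameter at most $1$; finite alphabets
carry the discrete metric. For words $w,w'\in Z^k$ and shift-invariant
probability measures $\mu,\mu'$ on $Z^\bZ$, consider the metrics
\[
	\bar d(w,w')\eqdef\frac1k\sum_{j=0}^{k-1}d(w_j,w_j'),\qquad
	\bar d(\mu,\mu')\eqdef\inf_\rho\int d(z_0,z_0')\,d\rho(z,z'),
\]
where $\rho$ runs over the invariant joinings of $\mu$ and $\mu'$. For a
continuous function $g\colon Z^k\to\bR$, write
$\mu(g)\eqdef\int g(z_0\ldots z_{k-1})\,d\mu$. These functionals generate the
weak$\ast$ topology on invariant measures.

\begin{lemma}\label{lemdbar}
Each map $\mu\mapsto\mu(g)$ is uniformly $\bar d$-continuous.
\end{lemma}

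\begin{proof}
Given $\eta>0$, uniform continuity provides $K$ such that
$|g(w)-g(w')|\le\eta+K\bar d(w,w')$ for all $w,w'\in Z^k$. Integrate this
against joinings.
\end{proof}

If $Z$ is finite, let $\bar f_k(w,w')\eqdef1-\ell/k$, where $\ell$ is the length
of a longest common subsequence of $w,w'\in Z^k$. The $\bar f_k$-distance between
two distributions on $Z^k$ is the least expectation of $\bar f_k$ under a
coupling. The distance $\bar f$ between two invariant measures is the lower limit
of the $\bar f_k$-distances between their marginals on $Z^k$. Clearly
$\bar f\le\bar d$.

\begin{remark}[Entropy]\label{remEnt}
On the ergodic measures of $\Sigma_N$, entropy is weak$\ast$ upper
semicontinuous. It is also uniformly $\bar f$-continuous
\cite[Proposition 3.4]{ORW}, and hence uniformly $\bar d$-continuous. Since the
fiber maps of $F$ are circle homeomorphisms, $h(F,\mu)=h(\sigma,\pi_\ast\mu)$ for
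every $F$-invariant $\mu$, by \cite{LedWal}.
\end{remark}

\begin{definition}[Loosely Bernoulli, \cite{Fel}]\label{defLB}
An ergodic finite-valued process is \emph{loosely Bernoulli} (LB) if for every
$\varepsilon>0$ there is $k$ with the following property. For every $m$, there is
a set of ``good'' pasts of length $m$, of probability greater than
$1-\varepsilon$, such that the conditional distributions of the next $k$ symbols
given any two good pasts are at $\bar f_k$-distance less than $\varepsilon$. An
ergodic automorphism is LB if all its finite-valued processes are.
\end{definition}

\begin{remark}[Classical properties]\label{remLB}
An automorphism with an LB generating process is LB, factors of LB automorphisms
are LB, and irrational rotations and Bernoulli shifts are LB \cite{Fel,ORW}. A
factor of a Bernoulli shift is isomorphic to a Bernoulli shift \cite{Orn}. The
one-point system counts as a Bernoulli shift.
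\end{remark}

The next fact is also well known.

\begin{lemma}\label{lemProd}
The product of an irrational rotation and a Bernoulli shift over a finite
alphabet is LB.
\end{lemma}

\begin{proof}
Let $(r_j)$ be a finite-valued generating process of the rotation and $(a_j)$ the
i.i.d.\ process. Then $(r_j,a_j)$ generates the product, which is ergodic. Given
two pasts whose $r$-components are good, couple the two $r$-futures as in
Definition~\ref{defLB}. For each pair of outcomes, fix a longest common
subsequence. Draw the $a$-symbols so that they agree at matched positions and are
otherwise independent. This couples the conditional futures of $(r_j,a_j)$ with
the same expectation of $\bar f_k$.
\end{proof}

\section{Gluing orbit segments}\label{secGlue}

In this section, we prove the one dynamical property on which the construction
rests. It is stated in Section~\ref{secFlat}, and verified for cocycles in
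Section~\ref{secMat} and for skew products in Section~\ref{secCircle}.

\subsection{Flat segments}\label{secFlat}

We describe both settings by an alphabet $Z$, a closed shift-invariant set
$X\subset Z^\bZ$, and a function $\phi\ge0$ defined on all finite words over $Z$.

For a \emph{cocycle} $\bA\in\fC_N$, let
\[
	Z\eqdef\{1,\ldots,N\},\qquad X\eqdef\Sigma_N,\qquad
	\phi(w)\eqdef\log\lVert A_w\rVert.
\]

For a \emph{skew product} $F\in\SP$, let $Z\eqdef\{1,\ldots,N\}\times\bS^1$. The
distance between $(i,x)$ and $(j,y)$ is $1$ if $i\ne j$, and is the circle
distance $|x-y|$ otherwise. Let
\[\begin{split}
	X&\eqdef\big\{(\xi_k,x_k)_{k\in\bZ}\colon x_{k+1}=f_{\xi_k}(x_k)
		\text{ for all }k\big\},\\
	\phi\big((\xi_k,x_k)_{k=0}^{L-1}\big)
	&\eqdef\Big|\sum_{k=0}^{L-1}\log\lvert f_{\xi_k}'(x_k)\rvert\Big|.
\end{split}\]
The shift on $X$ is topologically conjugate to $F$, and we identify the two.

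In both settings, $\pi\colon Z^\bZ\to\Sigma_N$ retains only the symbols, so that
$\pi_\ast$ does not increase $\bar d$. The function $\phi$ is continuous on each
$Z^k$ and satisfies
\begin{equation}\label{eqSub}
	\phi(uv)\le\phi(u)+\phi(v),\qquad\phi(v)\le\phi(u)+\phi(uv);
\end{equation}
for cocycles, recall that $\lVert B^{-1}\rVert=\lVert B\rVert$ in $\SL$. In
particular, $\phi(w)\le M|w|$, where $M\eqdef\max_Z\phi$. Let $\phi^\ast(w)$ be
the maximum of $\phi$ over all subwords (of consecutive letters) of $w$. By
\eqref{eqSub},
\begin{equation}\label{eqPrefix}
	\phi^\ast(w)\le2\max\{\phi(v)\colon v\text{ is a prefix of }w\}.
\end{equation}

\begin{definition}[Flat segments]
A \emph{segment} is a finite word, possibly empty, that occurs in an element of
$X$. A segment $w$ is \emph{$\gamma$-flat} if $|w|\ge1/\gamma$ and
$\phi^\ast(w)\le\gamma|w|$.
\end{definition}

\begin{proposition}[Appending a flat segment]\label{proAppend}
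There is $C>0$ such that for every $\delta\in(0,1)$ there is $\gamma(\delta)>0$
with the following property. If $u$ is a segment with $\phi(u)\le C$ and $w$ is a
$\gamma(\delta)$-flat segment, then there is a word $w'$ of length $|w|$ such
that
\[
	\bar d(w,w')\le\delta,\qquad uw'\text{ is a segment},\qquad\phi(uw')\le C.
\]
\end{proposition}

The point of the next statement is that its bound does not depend on the number
of segments.

\begin{corollary}[Gluing]\label{corGlue}
For any $\gamma(\delta)$-flat segments $w^1,\ldots,w^m$ of lengths at most $R$,
there is a segment $w$ of the same length as $w^1\ldots w^m$ such that
\[
	\bar d(w,w^1\ldots w^m)\le\delta\quad\text{and}\quad\phi^\ast(w)\le2(C+MR).
\]
\end{corollary}

\begin{proof}
Start from the empty word and apply Proposition~\ref{proAppend} to
$w^1,\ldots,w^m$ in turn. Every prefix of the result consists of a word with
$\phi\le C$ followed by at most $R$ letters. Now use \eqref{eqPrefix}.
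\end{proof}

\subsection{Matrix cocycles}\label{secMat}

\begin{proof}[Proof of Proposition~\ref{proAppend} for $\bA\in\fC_N$]
By compactness of the unit circle, finitely many words suffice in the definition
of $\fC_N$, with a uniform contraction factor. Iterating, we find $r$ such that
for every vector $\bv$ some word $\tau$ with $1\le|\tau|\le r$ satisfies
$\lVert A_\tau\bv\rVert\le\lVert\bv\rVert/2$. Put
\[
	K\eqdef e^{Mr},\qquad C\eqdef\log(K+2K^2),\qquad
	\gamma=\gamma(\delta)\eqdef\frac{\delta\log2}{r(C+2)}.
\]
For any $B\in\SL$, take an orthonormal basis $\bv_1,\bv_2$ with
$\lVert B\bv_2\rVert\le1$, and take the word $\tau$ associated to $B\bv_1$. Then
\[
	\lVert A_\tau B\rVert
	\le\lVert A_\tau B\bv_1\rVert+\lVert A_\tau B\bv_2\rVert
	\le\tfrac12\lVert B\rVert+K.
\]
After $j$ rounds of the operation $B\mapsto A_\tau B$, the norm is therefore at
most $2^{-j}\lVert B\rVert+2K$.

Let $L\eqdef|w|$, let $v$ be $w$ without its last $\lfloor\delta L\rfloor$
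symbols, and let $B\eqdef A_{uv}$. Thus $\lVert B\rVert\le e^{C+\gamma L}$.
Define $w'$ by appending to $v$ the words of the successive rounds, stopping at
length exactly $L$. Then $\bar d(w,w')\le\delta$. At least $\delta L/r-1$ rounds
are completed, and an unfinished round multiplies the norm by at most $K$. As
$\gamma L\ge1$,
\[
	2^{1-\delta L/r}\lVert B\rVert\le2e^{-(C+2)\gamma L}e^{C+\gamma L}\le2/e<1.
\]
Hence $\lVert A_{uw'}\rVert\le K(1+2K)=e^C$.
\end{proof}

\subsection{Circle diffeomorphisms}\label{secCircle}

Write $f_u\eqdef f_{u_{k-1}}\circ\cdots\circ f_{u_0}$. The definition of $\SP$
provides a nontrivial closed arc $J$ and positive constants $K_1,\ldots,K_4$ with
the properties below. We use nothing else.

\smallskip\noindent
\textbf{ACC.} Every point of $\bS^1$ has both an image and a preimage in the
interior of $J$ under maps of the form $f_u$.

\smallskip\noindent
\textbf{CEC$\pm$.} For each sign and each arc $I$ meeting $J$ with $0<|I|<K_1$,
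there is a word $u$ such that
\[
	|u|\le K_2\big|\log|I|\big|+K_3,\qquad f_u^{\pm1}(I)\supset J,\qquad
	\lvert(f_u^{\pm1})'\rvert\ge e^{K_4|u|}\text{ on }I.
\]

\begin{lemma}[Steering in prescribed time]\label{lemSteer}
There are $c,C,\ell_0>0$ such that for every integer $\ell\ge\ell_0$ and every
$x\in\bS^1$:
\begin{itemize}
\item[(a)] if $s\in\bR$ and $|s|\le c\ell$, some word $\tau$ of length $\ell$
satisfies $\big|s+\log\lvert f_\tau'(x)\rvert\big|\le C$;
\item[(b)] if $y\in\bS^1$, some word $\tau$ of length $\ell$ satisfies
$|f_\tau(x)-y|\le e^{-c\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
Both assertions persist when $c$ decreases, so we may treat them separately.

(a) The words in CEC$\pm$ become arbitrarily long as $|I|\to0$, because
$|J|\le e^{M|u|}|I|$. So CEC$+$ gives arbitrarily large derivatives at any point
of $J$. In CEC$-$ we have $f_u(J)\subset I$, and hence
$|f_u'|\le e^{-K_4|u|}$ on $J$. By ACC and compactness, there is $r$ such that
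every $x\in\bS^1$ has words $\tau^\pm$ of length at most $r$ with
\begin{equation}\label{eqFlip}
	1<\pm\log\lvert f_{\tau^\pm}'(x)\rvert\le Mr.
\end{equation}
Keep a running total, equal to $s$ plus the logarithm of the derivative
accumulated so far. In each round, apply the word $\tau^-$ of the current point
if the total is positive, and $\tau^+$ otherwise. After $j$ rounds the total has
modulus at most $\max\{|s|-j,Mr\}$. Stop after exactly $\ell$ symbols. At least
$\ell/r-1$ rounds are completed, and an unfinished one contributes at most $Mr$.
This proves (a) with $c=1/r$ and $C=2Mr$.

(b) We first claim that \emph{for all small $\rho>0$ and all $y$, some word of
length at most $2K_2\lvert\log\rho\rvert$ maps $J$ into the $\rho$-neighborhood
of $y$.} By ACC and compactness, $y=f_v(y')$ with $y'\in J$ and $|v|\le r'$,
where $r'$ is a constant. Apply CEC$-$ to the arc of length $e^{-Mr'}\rho$
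centered at $y'$, obtaining a word $u$. The word $uv$ maps $J$ as required, and
its length exceeds $K_2\lvert\log\rho\rvert$ by at most a constant.

Next we claim that \emph{there is $T$ such that every point is mapped into $J$ by
a word of length exactly $T$.} By ACC, we can cover the circle by open arcs
$V_1,\ldots,V_m$ with $V_i\cap V_{i+1}\ne\emptyset$ for $i<m$, and find words
$u^i$ with $f_{u^i}(V_i)\subset J$. The first claim gives words $v^i$ with
$f_{v^i}(J)\subset V_i\cap V_{i+1}$. Both $v^iu^i$ and $v^iu^{i+1}$ map $J$ into
itself. Hence
\[
	u^j\,(v^1u^1)\ldots(v^{j-1}u^{j-1})\,(v^ju^{j+1})\ldots(v^{m-1}u^m)
\]
maps $V_j$ into $J$. This word uses each $u^i$ and each $v^i$ exactly once, so
its length does not depend on $j$. This proves the claim. By starting with
arbitrary symbols, we can also reach $J$ in any prescribed time larger than $T$.

Now let $c=1/(4K_2)$ and let $\ell\ge2T$ be large. The first claim, with
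$\rho=e^{-c\ell}$, gives a word of length at most $\ell/2$. Precede it by a word
of the complementary length that maps $x$ into $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proAppend} for $F\in\SP$]
Take $c,C,\ell_0$ from Lemma~\ref{lemSteer}. Choose $\beta>0$ so small that
$3\beta$ and $(3M/c+2)\beta$ are both less than $c\delta/3$. Given $L$, let
$a\eqdef\lceil3\beta L/c\rceil$ and $b\eqdef\lfloor\delta L/3\rfloor$. There is
$L_\ast$ such that, for $L\ge L_\ast$, each $\log|f_i'|$ varies by at most
$\beta$ on arcs of length $e^{-\beta L}$, and
\begin{equation}\label{eqChoice}
	a,b\ge\ell_0,\qquad\frac{a+b}{L}+e^{-\beta L}\le\delta,\qquad
	C+Ma+2\beta L\le cb.
\end{equation}
Let $\gamma(\delta)\eqdef\min\{\beta,1/L_\ast\}$. Then the given segment
$w=(\eta_k,y_k)_{k=0}^{L-1}$ has $L\ge L_\ast$ and $\phi^\ast(w)\le\beta L$.

We build $w'=(\xi_k,x_k)_{k=0}^{L-1}$ by choosing its symbols $\xi_k$. The points
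$x_k$ are then determined by the requirement that $uw'$ be a segment (if $u$ is
empty, fix any $x_0$). By Lemma~\ref{lemSteer}(b), choose the first $a$ symbols
so that $|x_a-y_a|\le e^{-3\beta L}$. For $a\le k<L-b$, copy
$\xi_k\eqdef\eta_k$. For these $k$ we have
\begin{equation}\label{eqShadow}
	|x_k-y_k|\le e^{-\beta L}.
\end{equation}
Indeed, if this holds for $a,\ldots,k-1$, then the mean value theorem gives
\[
	|x_k-y_k|
	\le|x_a-y_a|\exp\sum_{j=a}^{k-1}\big(\log\lvert f_{\eta_j}'(y_j)\rvert+\beta\big)
	\le e^{-3\beta L}e^{2\beta L}.
\]
By \eqref{eqShadow}, the copied part of $w'$ has $\phi\le2\beta L$. So the sum $s$
of the logarithms of the derivatives along $u$ and the first $L-b$ letters of
$w'$ satisfies $|s|\le C+Ma+2\beta L\le cb$. Lemma~\ref{lemSteer}(a), applied at
$x_{L-b}$, gives the last $b$ symbols so that $\phi(uw')\le C$. Finally,
\eqref{eqChoice} and \eqref{eqShadow} imply $\bar d(w,w')\le\delta$.
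\end{proof}

\section{A cascade of gluings and its limit measures}\label{secCascade}

In this section, we treat both settings at once. For an ergodic measure $\mu$ on
$X$, Kingman's theorem gives, for $\mu$-almost every $z$,
\begin{equation}\label{eqKing}
	\Lambda(\mu)\eqdef\inf_{k\ge1}\frac1k\,\mu(\phi|_{Z^k})
	=\lim_{k\to\infty}\frac1k\,\phi(z_0\ldots z_{k-1}).
\end{equation}
This number is $\lambda_1(\bA,\mu)$ for cocycles and $|\chi(F,\mu)|$ for skew
products. For invariant measures on $Z^\bZ$ we abbreviate
$h(\mu)\eqdef h(\sigma,\pi_\ast\mu)$. For measures on $X$ this is the entropy of
$\mu$, by Remark~\ref{remEnt}.

\begin{theorem}\label{thmPath}
Let $S$ be an ergodic automorphism of a nonatomic standard probability space
$(\Omega,P)$. Let $\theta$ be an ergodic measure on $X$ with $\Lambda(\theta)=0$,
let $U$ be a weak$\ast$ neighborhood of $\theta$, and let $\varepsilon>0$. Then
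there is a $\bar d$-continuous path $(\mu_t)_{t\in[0,1]}$ of ergodic measures on
$X$ such that
\begin{enumerate}
\item each $\mu_t$ is a factor of the product of $S$ and a Bernoulli shift over a
finite alphabet, and $\mu_0$ is a factor of $S$;
\item $\Lambda(\mu_t)=0$ for every $t$;
\item $\mu_1\in U$ and $h(\mu_1)>h(\theta)-\varepsilon$.
\end{enumerate}
\end{theorem}

The rest of the section is the proof of this theorem.

\subsection{The initial segments}\label{secInit}

Decreasing $\varepsilon$, we find $q$ and a finite family $\cG$ of continuous
functions $g\colon Z^q\to[0,1]$ such that $U$ contains every invariant measure
$\mu$ on $X$ with $|\mu(g)-\theta(g)|<\varepsilon$ for all $g\in\cG$. By
Lemma~\ref{lemdbar} and Remark~\ref{remEnt}, there is $\delta_0\in(0,1)$ such
that any ergodic measures $\mu,\mu'$ on $Z^\bZ$ with
$\bar d(\mu,\mu')\le2\delta_0$ satisfy
\begin{equation}\label{eqDelta0}
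	|h(\mu)-h(\mu')|<\varepsilon/2\quad\text{and}\quad
	|\mu(g)-\mu'(g)|<\varepsilon/2\quad\text{for all }g\in\cG.
\end{equation}

Let $G_L$ be the set of $z\in X$ such that
\begin{itemize}
\item the segments $z_0\ldots z_{L-1}$ and $z_0\ldots z_L$ are
$\gamma(\delta_0)$-flat;
\item the average of each $g\in\cG$ over the $L-q+1$ subwords of length $q$ of
$z_0\ldots z_{L-1}$ is within $\varepsilon/4$ of $\theta(g)$.
\end{itemize}
By \eqref{eqKing} and \eqref{eqPrefix}, $\phi^\ast(z_0\ldots z_L)=o(L)$ for
$\theta$-almost every $z$. Together with Birkhoff's theorem, this gives
$\theta(G_L)\to1$. By the Shannon--McMillan theorem for $\pi_\ast\theta$, for
large $L$ the sequences in $\pi(G_L)$ show at least
$e^{(L+1)(h(\theta)-\varepsilon/2)}$ different words at the positions
$0,\ldots,L-1$. Fix such an $L\ge\max\{q,4q/\varepsilon\}$. For each of these
words pick one corresponding $z\in G_L$, and let $\cW$ be the finite set of the
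segments $z_0\ldots z_L$ so obtained. An element of $\cW$ is determined by its
first $L$ symbols, and
\begin{equation}\label{eqCard}
	\frac{\log\card\cW}{L+1}\ge h(\theta)-\frac\varepsilon2.
\end{equation}

\subsection{The cascade}

Let $E\subset\Omega$ have positive measure. For almost every $\omega$, the times
$k$ with $S^k\omega\in E$ are the left endpoints of finite intervals that
partition $\bZ$. We call these intervals the \emph{$E$-blocks} of $\omega$.

\begin{remark}[Rokhlin towers]\label{remTower}
For every $m\ge1$ there is a set $E$ whose blocks all have length $m$ or $m+1$.
Indeed, Rokhlin's lemma gives a set whose blocks have length at least $m^2$. Each
such block can be cut into pieces of lengths $m$ and $m+1$, by a rule depending
only on its length. Applying this to an induced map, we see that any set with
bounded block lengths has a subset whose block lengths are bounded and at least
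$m$.
\end{remark}

We define sets $E_0\supset E_1\supset\cdots$, numbers
$\delta_{n+1}\le\delta_n/2$, and measurable maps
$z^n\colon\Omega\times\cW^\bZ\to Z^\bZ$ that intertwine $S\times\sigma$ with the
shift, such that the following holds.
\begin{itemize}
\item[$(\ast_n)$] The $E_n$-blocks have lengths bounded by some $R_n$. On each of
them, $z^n(\omega,\ua)$ is a $\gamma(\delta_n)$-flat segment from a finite list.
This segment depends only on $\omega$ and on the entries $a_k$ of $\ua$ with $k$
in the block.
\end{itemize}

Take $E_0$ with blocks of lengths $L$ and $L+1$. On the block starting at $k$,
let $z^0(\omega,\ua)$ be the segment $a_k\in\cW$, without its last letter if the
block has length $L$. This gives $(\ast_0)$.

Assume $(\ast_n)$. Put $H_n\eqdef2(C+MR_n)$ and fix an integer
$k_n\ge(n+1)(2H_n+1)$. By Lemma~\ref{lemdbar}, choose
$\delta_{n+1}\in(0,\delta_n/2]$ such that
\begin{equation}\label{eqDeltan}
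	\bar d(\mu,\mu')\le2\delta_{n+1}\quad\Longrightarrow\quad
	\big|\mu(\phi|_{Z^{k_n}})-\mu'(\phi|_{Z^{k_n}})\big|\le1.
\end{equation}
Then choose $E_{n+1}\subset E_n$ whose block lengths are bounded and at least
\[
	\max\{k_n,(H_n+1)/\gamma(\delta_{n+1})\}.
\]
On an $E_{n+1}$-block, $z^n$ is a concatenation of $\gamma(\delta_n)$-flat
segments of lengths at most $R_n$. Define $z^{n+1}$ on this block to be their
gluing, given by Corollary~\ref{corGlue} with $\delta=\delta_n$. Only finitely
many tuples of segments occur, and we fix one gluing for each. The glued segments
have $\phi^\ast\le H_n$, so they are $\gamma(\delta_{n+1})$-flat. This gives
$(\ast_{n+1})$.

An interval of length $k_n$ meets at most two $E_{n+1}$-blocks. Hence, by
\eqref{eqSub},
\begin{equation}\label{eqWindow}
	\phi\big(z^{n+1}_0\ldots z^{n+1}_{k_n-1}\big)\le2H_n.
\end{equation}

\subsection{The limit measures}

Let $\bp_0$ be a point mass on $\cW$, let $\bp_1$ be the uniform distribution,
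and let $\bp_t\eqdef(1-t)\bp_0+t\bp_1$. The measure
$P_t\eqdef P\times\bp_t^\bZ$ is ergodic for $S\times\sigma$, since Bernoulli
shifts are mixing. Let $\mu_t^n$ be the distribution of $z^n$ under $P_t$.

\smallskip\noindent\textbf{Convergence.}
The average of $d(z^n_k,z^{n+1}_k)$ over each $E_{n+1}$-block is at most
$\delta_n$. By the ergodic theorem, $\int d(z^n_0,z^{n+1}_0)\,dP_t\le\delta_n$.
These bounds are summable, so $P_t$-almost surely $z^n$ converges in every
coordinate to a limit $z^\infty$. Let $\mu_t$ be the distribution of $z^\infty$
under $P_t$. Then
\begin{equation}\label{eqClose}
	\bar d(\mu_t^n,\mu_t)\le2\delta_n\quad\text{for all $n$ and $t$.}
\end{equation}
The measure $\mu_t$ is a factor of $P_t$, and hence ergodic. As $\bp_0$ is a
point mass, $\mu_0$ is a factor of $S$. The sets $E_n$ decrease and
$P(E_{n+1})\le1/k_n\to0$. So, almost surely, any two consecutive positions lie in
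the same $E_n$-block for all large $n$. The segments of length two form a closed
set, and therefore $z^\infty\in X$. Thus $\mu_t$ is a measure on $X$, and (1)
holds.

\smallskip\noindent\textbf{Continuity.}
Join $P_s$ and $P_t$ by using the same $\omega$ and, independently of it, i.i.d.\
pairs $(a_k,a_k')$ whose entries differ with probability at most $|s-t|$. By
$(\ast_n)$, the two values of $z^n_0$ differ with probability at most $R_n|s-t|$.
By \eqref{eqClose},
\[
	\bar d(\mu_s,\mu_t)\le4\delta_n+R_n|s-t|\quad\text{for every }n.
\]
So the path is $\bar d$-continuous.

\smallskip\noindent\textbf{The exponent.}
By \eqref{eqKing} and \eqref{eqDeltan}--\eqref{eqClose}, for every $n$,
\[
	\Lambda(\mu_t)\le\frac{\mu_t(\phi|_{Z^{k_n}})}{k_n}
	\le\frac{2H_n+1}{k_n}\le\frac1{n+1}.
\]
This proves (2).

\smallskip\noindent\textbf{The endpoint.}
Among the intervals of length $q$ that start in a given $E_0$-block, at most $q$
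are not contained in its first $L$ positions. By the definition of $G_L$ and the
ergodic theorem,
\[
	|\mu_1^0(g)-\theta(g)|\le\frac\varepsilon4+\frac qL\le\frac\varepsilon2
	\quad\text{for all }g\in\cG.
\]
The interval $[0,k)$ contains at least $k/(L+1)-2$ entire $E_0$-blocks. Given
$\omega$, the symbols of $z^0$ on these blocks determine the corresponding
entries of $\ua$, which are independent and uniform under $P_1$. Since
conditioning does not increase entropy, the first $k$ symbols of $z^0$ have
entropy at least $(k/(L+1)-2)\log\card\cW$. By \eqref{eqCard},
$h(\mu_1^0)\ge h(\theta)-\varepsilon/2$. Now (3) follows from \eqref{eqClose}
with $n=0$ and \eqref{eqDelta0}. This proves Theorem~\ref{thmPath}. \qed

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{secProofs}

We first check the assertions about $\fC_N$. We then apply Theorem~\ref{thmPath}
with two different choices of $S$.

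\subsection{The set $\fC_N$}

By compactness, finitely many words suffice in the definition of $\fC_N$. Hence
this set is open.

To prove density, let $\bA\in\fE_N$ and $\lvert\tr A_u\rvert<2$. On the connected
manifold $\SL^N$, the functions $\tr A_u$ and $A_1A_2-A_2A_1$ are real analytic
and nonconstant (the first equals $2$ at the tuple of identities). So they are
nonconstant on every nonempty open set. After an arbitrarily small perturbation,
we may therefore assume that $A_1A_2\ne A_2A_1$ and that $A_u$ is an irrational
rotation for some Euclidean norm. One of $A_1,A_2$ is not a rotation for that
norm. Having determinant one, it uniformly contracts the vectors of some open
cone. A power of $A_u$ brings any nonzero vector into this cone without changing
its length. Alternating the two moves makes any vector arbitrarily short. Hence
the perturbed cocycle is in $\fC_N$.

Finally, if $\bA\in\fE_{N,\rm shyp}$, then the projective actions $f_i$ of the
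matrices $A_i$ define a skew product in $\SP$, by
\cite[Proposition 11.23]{DGR19}. The derivative of $f_u$ at the direction of a
unit vector $\bv$ has modulus $\lVert A_u\bv\rVert^{-2}$. So \eqref{eqFlip} shows
that $\bA\in\fC_N$.

\subsection{Paths of loosely Bernoulli measures}

Let $h_0$ stand for $h_0(\bA)$ or $h_0(F)$, and take an ergodic zero exponent
measure $\theta$ with $h(\theta)>h_0-\varepsilon/2$. Apply Theorem~\ref{thmPath}
with $\varepsilon/2$ and with $S$ an irrational rotation. Let $\cN_\varepsilon$,
respectively $\cM_\varepsilon$, be the set $\{\mu_t\colon t\in[0,1]\}$.

These measures are ergodic and have exponent zero. They and their projections are
LB, by Lemma~\ref{lemProd} and Remark~\ref{remLB}. As the path is
$\bar d$-continuous, $t\mapsto\mu_t$ is weak$\ast$ continuous and
$t\mapsto\pi_\ast\mu_t$ is $\bar f$-continuous. By Remark~\ref{remEnt}, entropy is
$\bar f$-continuous on the projected path, and so $t\mapsto h(\mu_t)$ is
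continuous. Since $\mu_0$ is a factor of a rotation, $h(\mu_0)=0$, while
$h(\mu_1)>h_0-\varepsilon$. Hence every value in $[0,h_0-\varepsilon]$ is
attained. Lastly, a continuous map from $[0,1]$ onto a Hausdorff space is a
quotient map. Thus the continuity of $t\mapsto h(\mu_t)$ implies that entropy is
weak$\ast$ continuous on $\{\mu_t\colon t\in[0,1]\}$. This proves item (1) of
both theorems.

\subsection{Weak$\ast$ and entropy-density}

Let $\theta$ be any ergodic zero exponent measure, $U$ a weak$\ast$ neighborhood
of it, and $\varepsilon>0$. By upper semicontinuity (Remark~\ref{remEnt}), we may
shrink $U$ so that $h(\mu)<h(\theta)+\varepsilon$ for all ergodic $\mu\in U$.
Apply Theorem~\ref{thmPath} with $S$ the $(\frac12,\frac12)$-Bernoulli shift. The
measure $\mu_1\in U$ has exponent zero and satisfies
$|h(\mu_1)-h(\theta)|<\varepsilon$. Both $\mu_1$ and $\pi_\ast\mu_1$ are factors
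of a Bernoulli shift. By Remark~\ref{remLB}, they are isomorphic to Bernoulli
shifts, and in particular LB. This proves item (2) of both theorems. \qed

\end{document}
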